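\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\N}{\mathcal N}

\title{Big prime factors in orders of elliptic curves\\ over finite fields: a short self-contained proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bilu, Hong and Luca proved that, for an elliptic curve $E/\F_q$, the number $\#E(\F_{q^n})$ has a prime factor at least $n\exp(0.0001\log n/\log\log n)$ once $n\ge\exp\exp(\max\{10^{10},3q\})$. Their proof rests on Yu's theorem on $p$-adic linear forms in logarithms. We give a short proof that uses only textbook number theory. It also improves the constant to $0.0005$ and the threshold to $q^{10^8}$.
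\end{abstract}

\section{Introduction}

Let $q\ge2$ and $a$ be integers with $|a|\le2\sqrt q$, and let $\alpha,\bar\alpha$ be the roots of $X^2-aX+q$. Put
\[
A_n=(\alpha^n-1)(\bar\alpha^n-1),\qquad L(n)=\frac{\log n}{\log\log n}.
\]
If $a$ is the trace of Frobenius of an elliptic curve $E/\F_q$, then $A_n=\#E(\F_{q^n})$.

\begin{theorem}\label{main}
If $n\ge q^{10^8}$, then $A_n$ has a prime factor $p>n\exp(0.0005\,L(n))$.
\end{theorem}

\paragraph{Previous results.}
Stewart \cite{St} proved that the $n$th term of a Lucas sequence has a prime factor exceeding $n\exp(L(n)/104)$ for large $n$, settling a conjecture of Erd\H os. The main step is an upper bound for $v_\pp(\gamma^n-1)$, deduced from Yu's estimate for $p$-adic linear forms in logarithms \cite{Yu}. Bilu, Gun and Hong \cite[Theorems 1.4 and 1.5]{BGH} gave two explicit forms of this bound. One is general. The other is for quadratic $\gamma$ of norm $\pm1$, and it also needs an explicit prime number theorem for arithmetic progressions.

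Using both forms, Bilu, Hong and Luca \cite[Theorem 1.1]{BHL} proved that, for $|a|<2\sqrt q$ and $n\ge\exp\exp(\max\{10^{10},3q\})$, the number $A_n$ has a prime factor $p\ge n\exp(0.0001\,L(n))$. Hong \cite{Ho} extended this to other quadratic numbers by the same method. I know of no other proof.

Theorem~\ref{main} contains the theorem of \cite{BHL}, because $w=\max\{10^{10},3q\}$ satisfies $\exp w\ge w^2>10^8\log q$. It also covers the supersingular case, where $\bar\alpha/\alpha$ is a root of unity and the norm-one bound does not apply to it. For $q=a=4$ it gives Erd\H os's conjecture on $2^n-1$.

\paragraph{What is new.}
There are two independent simplifications.

\begin{enumerate}
\item \emph{Inert primes.} These form the hard case in \cite{BHL} and \cite{Ho}, which treat them with the norm-one bound, a count of $S$-units, a count of small divisors of $n$ and a count of residue classes. We replace all of this by one divisibility, \eqref{W} below. It shows that inert primes are negligible unless $\alpha^{12}\in\Z$, and in that case they behave like split primes.

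\item \emph{No estimate for linear forms in logarithms is quoted.} The only valuation bound we need is the following, and Section~\ref{val} proves it directly.
\end{enumerate}

\begin{proposition}\label{key}
Let $K$ be an imaginary quadratic field, and let $\beta\in\OO_K$ with $|\beta|>1$. Let $p\ge|\beta|^{10^7}$ be a prime unramified in $K$, and let $\pp$ be a prime of $K$ above $p$. Then
\[
v_\pp(\beta^{p-1}-1)<p\exp(-L(p)/600).
\]
\end{proposition}

Bounds of this shape are due to Stewart, as is the idea of bringing in many small auxiliary primes. The new point is the short proof, which replaces the chain through \cite{Yu} and \cite{BGH}. Its ingredients come from Baker's method: extrapolation, descent by square roots (see \cite{Wa,Yu}), and restriction to one residue class (see \cite{BL,Yu}). They become simple here because we only work modulo $p^k$ with $k<p$. The whole analytic step is then the fact that a nonzero polynomial of degree less than $k$ cannot have $k$ zeros.

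We assume only basic facts on number fields, cyclotomic polynomials and the $p$-adic exponential and logarithm, together with Chebyshev's bound $\pi(x)\ge x/(2\log x)$ for $x\ge17$.

The cyclotomic framework of Section~\ref{red} is the standard one, as in \cite{St,BHL}, and the bound for the first class of primes there is Schinzel's \cite{Sc}. Two results are related in spirit to our treatment of inert primes, though neither is used: the theorem of Levin and McKinnon \cite{LM} on primes of degree greater than one, and Xie's square-root bound for common prime-power divisors of two cyclotomic values \cite[Section 2]{Xi}.

\section{Proof of Theorem \ref{main} from Proposition \ref{key}}\label{red}

Let $K=\Q(\alpha)$, or $K=\Q(\sqrt{-1})$ if $\alpha\in\Z$. Then $K$ is imaginary quadratic, and its discriminant is at most $4q$ in absolute value. Put $x=\log n>6\cdot10^7$. Suppose that every prime factor of $A_n$ is at most
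\[
P=n\exp(0.0005\,L(n))\le n^2.
\]

Let $k_\pp=v_\pp(\Phi_n(\alpha))$, where $\Phi_n$ is the $n$th cyclotomic polynomial. Since $\bigl|\log|1-z|\bigr|\le2|z|$ for $|z|\le2^{-1/2}$, and $4\sum_{d\ge1}2^{-d/2}<10$, we have
\[
\log|\Phi_n(\alpha)|^2=\varphi(n)\log q+2\sum_{d\mid n}\mu(n/d)\log|1-\alpha^{-d}|\ge\varphi(n)\log q-10 .
\]
If $n$ has $\omega$ distinct prime factors, then $2^\omega\le n$, so $\varphi(n)/n\ge\prod_{i=2}^{\omega+1}(1-1/i)=1/(\omega+1)\ge1/(2x)$. Hence
\begin{equation}\label{lower}
\sum_\pp k_\pp\log\N\pp\ \ge\ \frac{n\log q}{2x}-10 .
\end{equation}
We divide the primes $\pp\mid\Phi_n(\alpha)$ into three classes, and call their contributions to this sum $\Sigma_1,\Sigma_2,\Sigma_3$. The rational prime below $\pp$ is denoted by $p$. Note that $p\le P$ and that the order of $\alpha$ modulo $\pp$ divides $n$.

\paragraph{Class 1: $\alpha$ has order $n'<n$ modulo $\pp$.}
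Let $\ell$ be a prime factor of $n/n'$. Then $\Phi_n(\alpha)$ divides $(\alpha^n-1)/(\alpha^{n/\ell}-1)$, which is congruent to $\ell$ modulo $\pp$. So $\ell=p$, and $n=n'p^e$ with $e\ge1$. If $p\le3$, then $n'\le8$, so $e\ge3$. Thus $(p-1)e>2\ge v_\pp(p)$ in all cases.

Raising $\alpha^{n'}\equiv1\pmod\pp$ repeatedly to the $p$th power shows that $w=\alpha^{n/p}-1$ has $v_\pp(w)\ge e$. Therefore
\[
\frac{\alpha^n-1}{\alpha^{n/p}-1}=p+\binom p2w+\dots+w^{p-1}
\]
has valuation exactly $v_\pp(p)$. So $k_\pp\le v_\pp(n)$, and
\[
\Sigma_1\le2x.
\]

\paragraph{Class 2: $\alpha$ has order $n$ modulo $\pp$, the prime $p$ is inert, and $\alpha^{12}\notin\Z$.}
Write $k=k_\pp$. Since $n\mid p^2-1$, we have $p\nmid n$, and we can factor $n=gh$ with $g\mid p-1$ and $h\mid p+1$.

Conjugation induces the Frobenius map modulo $p$, so $\bar\alpha\equiv\alpha^p\pmod p$. Both sides are roots of $X^n-1$ modulo $p^k$, and the roots of $X^n-1$ modulo $p$ are simple. Hence $\bar\alpha\equiv\alpha^p\pmod{p^k}$. As $n$ divides both $(p+1)g$ and $(p-1)h$, it follows that
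\[
q^g\equiv\alpha^{(p+1)g}\equiv1,\qquad
\bar\alpha^h\equiv\alpha^{(p-1)h}\alpha^h\equiv\alpha^h\pmod{p^k}.
\]
One of $g,h$ is at most $\sqrt n$. Therefore
\begin{equation}\label{W}
p^{k}\quad\text{divides}\quad W=\prod_{d\mid n,\ d\le\sqrt n}(q^d-1)(\alpha^d-\bar\alpha^d).
\end{equation}

The number $W$ does not depend on $p$. It is nonzero: the roots of unity in $K$ have order dividing $12$, and $\alpha^{12}\ne\bar\alpha^{12}$. The factor indexed by $d$ has norm at most $4q^{3d}\le q^{5\sqrt n}$. Finally, $n$ has at most $5^4n^{1/3}$ divisors, because $e+1\le\ell^{e/3}$ for primes $\ell\ge11$ and $e+1\le5\ell^{e/3}$ for the other four primes. So
\[
\Sigma_2\le5^5n^{5/6}\log q .
\]

\paragraph{Class 3: the remaining primes.}
Put $\beta=\alpha^{12}$, so that $|\beta|=q^6$. In this class $\alpha$ has order $n$ modulo $\pp$, and either $\N\pp=p$ or $\beta\in\Z$. In both cases $\beta^{p-1}\equiv1\pmod\pp$, so $n\mid12(p-1)$.

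There are thus at most $12P/n$ such primes $p$. Each satisfies $p>n/12\ge|\beta|^{10^7}$. In particular $p>4q$ is unramified, and $L(p)\ge0.9L(n)$. Since $\Phi_n(\alpha)$ divides $\beta^{p-1}-1$, Proposition~\ref{key} gives $k_\pp\le P\exp(-0.0015L(n))$. Also $\sum_{\pp\mid p}\log\N\pp=2\log p\le4x$. Hence
\[
\Sigma_3\le\frac{48xP^2}{n}\exp(-0.0015L(n))=48nx\exp(-0.0005L(n))\le\frac{48n}{x^2},
\]
where the last step uses $x\ge6000(\log x)^2$.

\paragraph{Conclusion.}
Inserting the three bounds in \eqref{lower} gives
\[
\frac{n\log q}{2x}\le10+2x+5^5n^{5/6}\log q+\frac{48n}{x^2}\le\frac{100\,n\log q}{x^2}.
\]
So $x\le200$, a contradiction.\qed

\section{Proof of Proposition \ref{key}}\label{val}

The idea is as follows. If $\beta^{p-1}$ is very close to $1$, then the $p$-adic logarithm of $\beta^{j_0}r_1^{j_1}\cdots r_m^{j_m}$ hardly depends on $j_0$. So the exponent $j_0$ supplies extra unknowns in an exponential sum without adding equations. We construct such a sum with a zero of high order. We then repeatedly produce new zeros and discard terms, until a single nonzero term is forced to vanish.

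\subsection*{Step 1. Parameters}
Since $|\beta|^2\ge2$, we have $\log p>3\cdot10^6$ and $L(p)>2\cdot10^5$. Put
\[
m=\lfloor L(p)/400\rfloor,\qquad u=\lceil p/4^m\rceil,\qquad k=2^{m+3}u .
\]
Then $m\ge500$ and $(\log p)^2\le2^m\le p^{1/4}$, so $\sqrt p\le u\le2p/4^m$. Moreover
\[
k\le16p/2^m\le32p\cdot2^{-L(p)/400}\le p\exp(-L(p)/600)<p .
\]
It therefore suffices to derive a contradiction from the assumption
\begin{equation}\label{hyp}
v_\pp(\beta^{p-1}-1)\ge k .
\end{equation}

Fix a prime factor of the integer $|\beta|^2$. By Chebyshev's bound we can choose $m$ other primes $r_1<\dots<r_m\le\log p$. Then $|\beta|^2,r_1,\dots,r_m$ are multiplicatively independent. Put
\[
r_0=\beta,\qquad J=120u,\qquad H=|r_0r_1\cdots r_m|^J\in\Z .
\]
Since $2^{m+1}\le|r_0r_1\cdots r_m|\le p^{10^{-7}+1/400}<p^{1/360}$, we have
\begin{equation}\label{H}
2^{(m+1)J}\le H,\qquad H^3<p^u .
\end{equation}

\subsection*{Step 2. The exponential sums}
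For $j=(j_0,\dots,j_m)\in\{0,\dots,J-1\}^{m+1}$ put $y_j=r_0^{j_0}\cdots r_m^{j_m}$. Then $y_j\in\OO_K$ and $|y_j|\le H$. By \eqref{hyp}, $y_j^{p-1}\equiv1\pmod\pp$. So there is a set $Y$ of at least $J^{m+1}/p$ indices $j$ for which the $y_j$ all lie in one nonzero residue class modulo $\pp$. By the choice of $u$,
\[
|Y|\ge\frac{120u\cdot4^m(30u)^m}{p}\ge2(30u)^m .
\]

From now on $f(j)$ denotes a polynomial in $j_1,\dots,j_m$ that \emph{does not involve $j_0$}. Call $f$ \emph{basic} if $f(j)=\binom{j_1}{d_1}\cdots\binom{j_m}{d_m}$ with integers $d_h\ge0$. For every $T$, the basic polynomials of total degree at most $T$ span all polynomials of degree at most $T$. A basic $f$ takes nonnegative integer values on $Y$, and by \eqref{H}
\begin{equation}\label{size}
\sum_{j\in Y}f(j)\le\sum_{j\in Y}2^{j_0+\dots+j_m}\le H .
\end{equation}

Put $T_0=10mu$. The number of basic polynomials of degree at most $T_0$ is
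\[
M=\binom{T_0+m}{m}\le\frac{(11mu)^m}{m!}\le(30u)^m\le\frac{|Y|}2 .
\]
There are at least $(H+1)^{2M}$ vectors $(c_j)\in\{0,\dots,H\}^Y$. By \eqref{size}, the list of the $M$ sums $\sum_jc_jf(j)$ takes at most $(H^2+1)^M$ values. So two vectors give the same list. Their difference consists of integers $c_j$, not all zero, with $|c_j|\le H$ and
\begin{equation}\label{siegel}
\sum_{j\in Y}c_jf(j)=0\qquad\text{whenever }\deg f\le T_0 .
\end{equation}
Fix $j^*\in Y$ with $c_{j^*}\ne0$, and write $y_*=y_{j^*}$.

Let $\OO$ be the ring of integers of the completion $K_\pp$. As $p$ is odd and unramified, the $p$-adic exponential $\exp_p\colon p\OO\to1+p\OO$ is an isomorphism, with inverse $\log_p$. Put $\lambda_h=\log_p(r_h^{p-1})/(p-1)\in p\OO$ for $0\le h\le m$. For $j\in Y$ put
\begin{equation}\label{z}
z_j=\log_p(y_j/y_*)=\sum_{h=0}^m(j_h-j^*_h)\lambda_h .
\end{equation}
By \eqref{hyp} we have $\lambda_0\in p^k\OO$. Hence
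\begin{equation}\label{lin}
z_j\equiv\Lambda(j)\pmod{p^k},\qquad\text{where }\ \Lambda(j)=\sum_{h=1}^m(j_h-j^*_h)\lambda_h .
\end{equation}
The point is that $\Lambda$ has degree at most one and does not involve $j_0$.

For $i\ge0$, $s\in\Z_p$ and $f$ with coefficients in $K_\pp$, define
\[
Y_i=\{j\in Y:\exp_p(z_j/2^i)\in K\},\qquad
F_{i,f}(s)=\sum_{j\in Y_i}c_jf(j)\exp_p(sz_j).
\]
Then $Y=Y_0\supseteq Y_1\supseteq\cdots$, and each $Y_i$ contains $j^*$. Let $Z(i,S,T)$ be the statement:
\begin{quote}
There are $S$ points of $\Z_p$, distinct modulo $p$, at which $F_{i,f}$ vanishes for every $f$ of degree at most $T$.
\end{quote}
By \eqref{siegel}, the statement $Z(0,1,T_0)$ holds, with the point $0$.

\subsection*{Step 3. New zeros from old}

\begin{lemma}\label{ext}
Assume $Z(i,S,T)$. Let $t,\sigma,D$ be positive integers with
\[
t\le\min\{T,p\},\qquad D\sigma u\le\min\{St,k\}.
\]
Let $s\in[0,\sigma]$ be rational, with denominator prime to $p$, and suppose that the field $K'=K(\exp_p(sz_j):j\in Y_i)$ has degree at most $D$ over $\Q$. Then $F_{i,f}(s)=0$ whenever $\deg f\le T-t$.
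\end{lemma}

\begin{proof}
We may assume that $f$ is basic. Put $G=F_{i,f}$ and $\kappa=D\sigma u\le k<p$.

\emph{First we show that $p^\kappa$ divides $G(s)$.} The function $G$ is a power series whose $h$th coefficient has valuation at least $h-v_p(h!)$. This number equals $h$ for $h<p$, and is at least $h-(h-1)/(p-1)\ge p-1\ge\kappa$ for $h\ge p$. So $G$ reduces modulo $p^\kappa$ to a polynomial $\bar G\in(\OO/p^\kappa\OO)[X]$ of degree less than $\kappa$.

Let $s_1,\dots,s_S$ be the points given by $Z(i,S,T)$. For $0\le h<t$, the congruence \eqref{lin} gives
\[
G^{(h)}(s_\nu)=\sum_{j\in Y_i}c_jf(j)z_j^h\exp_p(s_\nu z_j)\equiv F_{i,f\Lambda^h}(s_\nu)=0\pmod{p^\kappa}.
\]
These $h!$ are units, so $(X-s_\nu)^t$ divides $\bar G$ by Taylor's formula. The differences of the $s_\nu$ are units, so these divisors are pairwise comaximal. Thus $\bar G$ is divisible by their product, which is monic of degree $St\ge\kappa$. Hence $\bar G=0$, and $G(s)\in p^\kappa\OO$.

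\emph{Now we take a norm.} Write $s=b/d$ with integers $b\ge0$ and $d\ge1$. Then
\[
\bigl(y_*^\sigma\exp_p(sz_j)\bigr)^d=y_j^{\,b}\,y_*^{\,d\sigma-b}\in\OO_K .
\]
Both complex embeddings of $K$ give the same absolute value. So $y_*^\sigma\exp_p(sz_j)$ is an algebraic integer whose complex conjugates all have absolute value at most $H^\sigma$. By \eqref{size} and \eqref{H}, the number $\xi=y_*^\sigma G(s)$ is then an algebraic integer of $K'$ whose conjugates have absolute value at most $H^{\sigma+2}\le H^{3\sigma}<p^{\sigma u}$.

The rational integer $N_{K'/\Q}(\xi)$ is therefore smaller than $p^\kappa$ in absolute value. It is a multiple of $\xi$ in $\OO_{K'}\subset\OO$, so it is divisible by $p^\kappa$. Hence it is zero, and $G(s)=0$.
\end{proof}

\subsection*{Step 4. Descent}
Let $I$ be the least integer with $2^I\ge u\log p$. Then $2^{I+m}\le4p\log p/2^m<p$. In particular $2^I<p\le u^2\le2^u$, so $I\le u$.

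For $0\le i<I$ put $t_i=\lceil4u/2^i\rceil<p$. We claim that, for $T\ge t_i$,
\begin{align}
Z(i,2^{i+e-1},T)&\ \Longrightarrow\ Z(i,2^{i+e},T-t_i)\qquad(1\le e\le m+1),\label{A}\\
Z(i,2^{i+m+1},T)&\ \Longrightarrow\ Z(i+1,2^{i+1},T-t_i).\label{B}
\end{align}

\emph{Proof of \eqref{A}.} Take the points $s=b/2^i$ with integers $0\le b<2^{i+e}$. They are distinct modulo $p$, since $2^{i+e}\le2^{I+m}<p$. For each of them $K'=K$, by the definition of $Y_i$. Lemma~\ref{ext} applies with $t=t_i$, $D=2$ and $\sigma=2^e$, because $2^{e+1}u\le\min\{2^{i+e-1}t_i,k\}$.

\emph{Proof of \eqref{B}.} Take the $2^{i+1}$ points $s=b/2^{i+1}$ with $b$ odd and $0<b<2^{i+2}$. They too are distinct modulo $p$. Fix one, and put $w_j=\exp_p(sz_j)$ for $j\in Y_i$. Then $w_j^2\in K$. Since $b$ is odd, $w_j\in K$ if and only if $j\in Y_{i+1}$.

By \eqref{z}, the $w_j$ lie in the abelian group generated by the $m+1$ elements $\exp_p(s\lambda_h)$. The subgroup generated by the $w_j$ can therefore also be generated by $m+1$ elements, and their squares lie in $K$. Hence $[K':\Q]\le2^{m+2}$.

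Lemma~\ref{ext} applies with $t=t_i$, $D=2^{m+2}$ and $\sigma=2$, because $D\sigma u=k\le2^{i+m+1}t_i$. It gives $F_{i,f}(s)=0$ for every basic $f$ of degree at most $T-t_i$. Now take the trace from $K'$ to $K$. If $w_j\notin K$, its conjugates over $K$ are $\pm w_j$, so its trace is zero. Thus
\[
0=\operatorname{Tr}_{K'/K}F_{i,f}(s)=[K':K]\,F_{i+1,f}(s),
\]
which proves \eqref{B}.

\medskip
Start from $Z(0,1,T_0)$. For $i=0,\dots,I-1$ in turn, apply \eqref{A} with $e=1,\dots,m+1$ and then \eqref{B}. The total loss of degree is
\[
(m+2)\sum_{i<I}t_i\le(m+2)(8u+I)\le9(m+2)u\le T_0 ,
\]
so every step is allowed, and we reach $Z(I,2^I,0)$. In particular $F_{I,1}$ has a zero.

On the other hand, let $j\in Y_I$. Then $y_j/y_*$ is a $2^I$th power in $K$, so $|y_j|^2/|y_*|^2$ is the $2^I$th power of a positive rational number. Its numerator and denominator are at most
\[
H^2<p^{2u/3}<2^{u\log p}\le2^{2^I},
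\]
so it equals $1$. Since $|\beta|^2,r_1,\dots,r_m$ are multiplicatively independent, $j=j^*$. Thus $Y_I=\{j^*\}$, and $F_{I,1}$ is the nonzero constant $c_{j^*}$.

This contradiction proves Proposition~\ref{key}, and with it Theorem~\ref{main}.\qed

\section{A remark on uniformity in $q$}

This remark is not needed above. A reader who prefers to quote Stewart's bound, as \cite{BHL} does, needs only Section~\ref{red}, and then obtains a threshold independent of $q$.

Indeed, \cite[Theorem 1.4]{BGH} gives the following. Let $\beta\ne0$ have degree at most $2$ and not be a root of unity, and let $\mathfrak q$ be a prime of $\Q(\beta)$ of norm $p\ge\exp(160000)$. Then, for $n\ge3$,
\[
v_{\mathfrak q}(\beta^n-1)\le p\exp(-0.001L(p))\,\mathrm h(\beta)\log n,
\]
where $\mathrm h$ is the absolute logarithmic height.

Run Section~\ref{red} with $n\ge\exp(10^8)$ and $P=n\exp(0.0002L(n))$. Classes 1 and 2 are unchanged. In Class 3 the prime of $\Q(\beta)$ below $\pp$ has norm $p>n/12$, and $\mathrm h(\beta)=6\log q$. Allowing a factor $2$ for ramification, we get $k_\pp\le12Px\exp(-0.0009L(n))\log q$. Hence
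\[
\Sigma_3\le576\,nx^2\exp(-0.0005L(n))\log q\le576\,n\log q/x^2,
\]
which again contradicts \eqref{lower}. So, for all $q$ and all $n\ge\exp(10^8)$, the number $A_n$ has a prime factor exceeding $n\exp(0.0002L(n))$.

\end{document}
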